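# Quantization of quasiclassical vertex operator algebras

Claude

*Autonomous unpublished manuscript*

Etingof and Kazhdan [EK5] introduced quantum vertex operator algebras (VOAs) and their quasiclassical limits, which are VOAs with a classical r-matrix. Their main theorem quantizes the affine VOA of $\mathfrak{sl}_N$ with a rational, trigonometric or elliptic r-matrix, and they asked whether every quasiclassical VOA can be quantized. We show that the answer is negative in general. We also show that it is positive for all the affine examples of [EK5, §1.8], and for every r-matrix on a large class of conformal VOAs.

The construction of [EK5] has been extended to rational and trigonometric R-matrices of types $B,C,D$ [BJK, Koz]. An extension to all simple Lie algebras is asserted without proof in [EK5] and listed as a problem in [DGK]. Kong and Li [Kon1, Kon2, KL] construct quantum vertex algebras for all symmetrizable Cartan matrices, and [Kon1] identifies the classical limit of the integrable quotient in finite type. These works start from Drinfeld's current presentations rather than from a prescribed r-matrix. Our method is to twist the vertex operators. Commutative twists of this kind appear in [EK5, §1.8.2], [B] and [JKLT], and a meromorphic twist for cotangent Lie algebras appears in [AN].

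In the first chapter we define admissible quasiclassical VOAs. To each of them we attach a Lie bialgebra, a central extension recording the level, and versions of these for several points.

In the second chapter we prove that every admissible quasiclassical VOA can be quantized (Theorem 2.5). We apply the Etingof–Kazhdan twist [EK1] in the form given by Ševera [S]. The difficulty is that the central extension brings in a derivation which need not act on the VOA. We show that this derivation cancels out of the twist.

The third chapter contains two applications. Theorem 3.1 quantizes the affine VOA of **any finite-dimensional Lie algebra, with any invariant form and any unitary r-matrix with spectral parameter**, together with all its quotients. Theorem 3.2 quantizes **every** classical r-matrix on a finitely generated VOA of CFT type on which the weight one subspace acts faithfully. We do not know whether this last condition can be dropped. Our quantizations depend on an associator, and we do not compare them with the $RTT$ construction of [EK5].

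In the fourth chapter we give a quasiclassical VOA with ten generators which has **no quantization** (Theorem 4.1). It is suggested by Drinfeld's observation [D1] that outside type $A$ the adjoint representation does not lift to the Yangian.

## 1. The Lie bialgebra of a quasiclassical VOA

### 1.1. Definitions

Let $k$ be a field of characteristic zero. As in [EK5], a VOA is a vertex algebra $(V,Y,T,\Omega)$ over $k$; no conformal vector is assumed. We write $Y(z)(v\otimes w)=Y(v,z)w=\sum v_{(n)}w\,z^{-n-1}$ and $z_{ij}=z_i-z_j$.

**Definition.** A *quasiclassical VOA* is a VOA with a linear map $s(z):V\otimes V\to V\otimes V\otimes k((z))$, called a classical r-matrix, such that

$$[s^{12}(z_{12}),s^{13}(z_{13})]+[s^{12}(z_{12}),s^{23}(z_{23})]+[s^{13}(z_{13}),s^{23}(z_{23})]=0,\tag{1.1}$$

$$s^{21}(-z)=-s(z),\qquad [T\otimes1,s(z)]=-s'(z),\tag{1.2}$$

$$s(w)(Y(u)\otimes1)=(Y(u)\otimes1)\big(s^{23}(w)+s^{13}(u+w)\big).\tag{1.3}$$

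A *quantization* is a deformation $(V[[h]],Y_h,T_h,\Omega)$ of $V$ with a series $\mathcal S(z)=1+hs(z)+O(h^2)$ of maps $V\otimes V\to V\otimes V\otimes k((z))$, subject to the following axioms.

- (QA0) $\mathcal S^{21}(z)=\mathcal S(-z)^{-1}$, $[T_h\otimes1,\mathcal S]=-\mathcal S'$, and $\mathcal S^{12}\mathcal S^{13}\mathcal S^{23}=\mathcal S^{23}\mathcal S^{13}\mathcal S^{12}$, where $\mathcal S^{ij}=\mathcal S^{ij}(z_{ij})$.
- (QA1) For $v,w\in V$ and $m\ge1$ there is $N$ such that for all $a\in V$ the series $Y_h(z_1)(1\otimes Y_h(z_2))(\mathcal S(z_{12})(v\otimes w)\otimes a)$ and $Y_h(z_2)(1\otimes Y_h(z_1))(w\otimes v\otimes a)$ agree modulo $h^m$ after multiplication by $z_{12}^N$.
- (QA2) $T_h\Omega=0$ and $Y_h'=T_hY_h-Y_h(1\otimes T_h)$.
- (QA3) $Y_h(\Omega,z)=1$, and $Y_h(v,z)\Omega$ is regular at $z=0$ with value $v$.
- (QA4) $\mathcal S(w)(Y_h(u)\otimes1)=(Y_h(u)\otimes1)\mathcal S^{23}(w)\mathcal S^{13}(u+w)$.

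The space $\operatorname{Hom}(V,V\otimes k((z)))$ is an algebra under pointwise composition. An element $X$ of it is a *pseudoderivation* if
$$[T,X]=-X',\qquad [X(w),Y(v,u)]=Y(X(w+u)v,u).$$
We use the following facts from [EK5, §1.7]. Pseudoderivations form a Lie algebra $\operatorname{PDer}(V)$. They kill $\Omega$ and are determined by their values on generators. The *components* $(1\otimes f)s(z)(\,\cdot\otimes v)$ of $s$, where $v\in V$ and $f\in V^*$, are pseudoderivations.

### 1.2. Admissible r-matrices

We say that $A\in\operatorname{End}V$ *implements* $X\in\operatorname{Hom}(V,V\otimes k((z)))$ if
$$[A,Y(v,z)]=Y(X(z)v,z)\qquad\text{for all }v\in V.\tag{1.4}$$
If $A_1,A_2$ implement $X_1,X_2$, then $[A_1,A_2]$ implements $[X_1,X_2]$. A derivation of $V$, such as $T$, implements itself.

**Definition.** A quasiclassical VOA is *admissible* if:

(a) $\Omega\notin TV$, and every operator commuting with all $Y(v,z)$ is a scalar;

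(b) $s(z)(\,\cdot\otimes v)\in\operatorname{PDer}(V)\otimes V$ for each $v\in V$;

(c) every component of $s$ is implemented by some operator.

In Chapters 1 and 2 we assume that $(V,s)$ is admissible. Fix $\varepsilon\in V^*$ with $\varepsilon(\Omega)=1$ and $\varepsilon T=0$. Let $\mathfrak a$ be the span of the components of $s$. Each $x\in\mathfrak a$ is implemented by a unique operator $\hat x$ with $\varepsilon(\hat x\Omega)=0$.

### 1.3. The Lie bialgebra

**1.3.1.** By (b), $s$ defines a linear map $C:V\to\mathfrak a\otimes V$. For a linear function $\xi$ on $\mathfrak a$, with values in $k$ or in an extension of $k$, put $y^\xi=(\xi\otimes1)C$. Choose a basis $x_\alpha$ of $\mathfrak a$ and write $C=\sum x_\alpha\otimes y^\alpha$. Then $s(z)=\sum x_\alpha(z)\otimes y^\alpha$, and each vector is killed by almost all $y^\alpha$.

Since $x_\alpha$ is a sum of components, some finite sum of matrix elements equals $1$ on $y^\alpha$ and $0$ on the other $y^\beta$. Hence there are no linear relations, even infinite ones, among the $y^\alpha$ or among their tensor products. We call this property *independence*.

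By (1.2), we have $C\Omega=0$ and $[1\otimes T,s]=s'$. So $\mathfrak a$ is stable under $\partial=d/dz$, and
$$CT=(1\otimes T-\partial\otimes1)C,\qquad [T,\hat x]=-\widehat{\partial x}.\tag{1.5}$$
The second identity holds because both sides are normalized operators implementing $-\partial x$. Transferring (1.3) to the second factor by means of (1.2), we get
$$CY(u)=\sum_\alpha e^{-u\partial}x_\alpha\otimes Y(u)(y^\alpha\otimes1)+\sum_\alpha x_\alpha\otimes Y(u)(1\otimes y^\alpha).\tag{1.6}$$
Thus $y^\xi$ implements $y^\xi(z):=e^{-zT}y^\xi e^{zT}=(\xi e^{-z\partial}\otimes1)C$.

**Proposition 1.1.** *The space $\mathfrak a$ is a Lie subalgebra of $\operatorname{PDer}(V)$. It has a Lie bialgebra structure, with double $\mathfrak d=\mathfrak a\oplus\mathfrak a^*$, such that $x\mapsto x(z)$, $\xi\mapsto y^\xi(z)$ is a Lie algebra homomorphism $\mathfrak d\to\operatorname{Hom}(V,V\otimes k((z)))$.*

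*Proof.* Put $z_2=z$, $z_3=0$ in (1.1) and expand in $k((z_1))((z))$. We have $s^{12}(z_1-z)=\sum x_\alpha(z_1)\otimes y^\alpha(z)$. Take the matrix element $f(\,\cdot\,v)$ in the third factor. For the component $x=(1\otimes f)Cv$ we obtain
$$\sum_\alpha[x,x_\alpha]\otimes y^\alpha(z)+\sum_\alpha x_\alpha\otimes[x,y^\alpha(z)]=\sum_{\alpha,\beta}f([y^\alpha,y^\beta]v)\,x_\alpha\otimes x_\beta.\tag{1.7}$$
The sums are finite once we apply the second factor to a vector and fix the power of $z$. The left side is linear in $x$ and the right side lies in $\wedge^2\mathfrak a$, so (1.7) defines a map $\delta:\mathfrak a\to\wedge^2\mathfrak a$.

Apply to the first factor a functional on $\operatorname{PDer}(V)$ vanishing on $\mathfrak a$. Independence gives $[x,x_\alpha]\in\mathfrak a$. The left side of (1.7) is a coboundary, so $\delta$ is a cocycle. The right side shows that $[y^\xi,y^\eta]=y^{[\xi,\eta]}$, where $[\xi,\eta]=(\xi\otimes\eta)\delta$. By independence this bracket satisfies the Jacobi identity.

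Finally, applying $\xi$ to the first factor of (1.7) gives
$$[x,y^\xi(z)]=y^{-\xi\circ\operatorname{ad}x}(z)+(\xi\otimes1)\delta(x),$$
which is the mixed bracket of the double. $\square$

**1.3.2.** If $x=(1\otimes f)Cv$, then (1.2) gives $x(z)=-\sum f(x_\alpha(-z)v)\,y^\alpha$. Hence for every $x\in\mathfrak a$ there is a unique $\xi_x(z):\mathfrak a\to k((z))$ with $x(z)=y^{\xi_x(z)}$. By independence, $x\mapsto\xi_x(z)$ is a Lie algebra homomorphism. Setting $\beta(x',x)(z)=\xi_x(z)(x')$, we have
$$s(z)=\sum\beta(x_\alpha,x_\gamma)(z)\,y^\alpha\otimes y^\gamma,\qquad \beta(x,x')(z)=-\beta(x',x)(-z).\tag{1.8}$$

### 1.4. The central extension

Put $\pi(x)=\hat x$ and $\pi(\xi)=y^\xi$. By Proposition 1.1 and condition (a),
$$[\pi(a),\pi(b)]=\pi([a,b])+\omega(a,b),\qquad \omega(a,b)=\varepsilon([\pi(a),\pi(b)]\Omega),$$
for $a,b\in\mathfrak d$. Here $\omega$ is a scalar 2-cocycle. Define $E:\mathfrak a\to\mathfrak a$ by $Ex=(1\otimes\varepsilon)C(\hat x\Omega)$. Then $\omega(\xi,\eta)=0$ and $\omega(\xi,x)=\xi(Ex)$. Also, (1.5) gives
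$$E\partial=\partial E.\tag{1.9}$$

The formulas for $\omega$ show that there is a map $D:\mathfrak d\to\mathfrak d$ with $\langle Da,b\rangle=\omega(a,b)$, and that $D\xi=\xi\circ E$. Since $\omega$ is a cocycle, $D$ is a skew derivation. We form the double extension [MR]; compare the treatment of the level in [RS]:
$$\hat{\mathfrak d}=kc\oplus\mathfrak d\oplus kD,\qquad [a,b]_{\hat{\mathfrak d}}=[a,b]+\omega(a,b)c,\qquad [D,a]=Da.$$
Here $c$ is central, and the invariant form is extended so that $c,D$ are isotropic, orthogonal to $\mathfrak d$, and $\langle c,D\rangle=1$. Then $\hat{\mathfrak d}$ is the double of the Lie bialgebra $\hat{\mathfrak a}=\mathfrak a\oplus kc$, whose dual is $\mathfrak a^*\oplus kD$.

A *dimodule* over a Lie bialgebra $\mathfrak A$ is a module $M$ over its double on which $\mathfrak A^*$ acts through a linear map $M\to\mathfrak A\otimes M$, called the coaction. The space $V$ is a module over $kc\oplus\mathfrak d$ with $c=1$. The induced module $\tilde V=k[D]\otimes V$ is a dimodule over $\hat{\mathfrak a}$, and on it
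$$\sum x_\alpha\otimes[D,y^\alpha]=\sum Ex_\alpha\otimes y^\alpha.\tag{1.10}$$

### 1.5. Several points

The next construction is a version of the factored Lie bialgebras of [EK3]. Let $O_n=k[[z_1,\dots,z_n]][z_{ij}^{-1}]$, and let $F$ be its field of fractions. Let $\mathfrak D$ be the direct sum of $n$ copies of the double of $\hat{\mathfrak a}\otimes F$. A subscript $j$ denotes the $j$-th copy. Let $\mathfrak B\subset\mathfrak D$ be the sum of the $n$ copies of $(\hat{\mathfrak a}\otimes F)^*$. Put
$$x^{(j)}=x_j+\sum_{i\ne j}\xi_x(z_{ij})_i,\qquad x\in\mathfrak a,$$
and let $\mathfrak A$ be the $F$-span of all the $x^{(j)}$ and $c_j$.

**Proposition 1.2.** *The space $\mathfrak A$ is an isotropic Lie subalgebra complementary to $\mathfrak B$. Thus $\mathfrak A$ is a Lie bialgebra with double $\mathfrak D$.*

*Proof.* It is clearly a complement, and it is isotropic by (1.8). So $\mathfrak A^\perp=\mathfrak A$, and it suffices to show that the alternating form $\Theta(a,b,e)=\langle[a,b],e\rangle$ vanishes on $\mathfrak A$.

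The $c_j$ do not contribute, and $\Theta$ vanishes on three elements with the same superscript. For $i\neq j$,
$$\Theta(x^{(i)},x'^{(i)},x''^{(j)})=\beta([x,x'],x'')(z_{ij})+\beta(x'',[x,x'])(z_{ji})=0.$$
For distinct superscripts, say $1,2,3$, the value $\Theta(x^{(1)},x'^{(2)},x''^{(3)})$ is
$$\langle x,[\xi_{x'}(z_{12}),\xi_{x''}(z_{13})]\rangle+\langle x',[\xi_{x''}(z_{23}),\xi_x(z_{21})]\rangle+\langle x'',[\xi_x(z_{31}),\xi_{x'}(z_{32})]\rangle.$$
By (1.8), the left side of (1.1) is therefore $\sum\Theta(x_\alpha^{(1)},x_\beta^{(2)},x_\gamma^{(3)})\,y^\alpha\otimes y^\beta\otimes y^\gamma$. Independence finishes the proof. $\square$

Let $\tilde V_i=\tilde V\otimes F$, with $\mathfrak D$ acting through its $i$-th summand. It is a dimodule over $\mathfrak A$. The basis $x_\alpha^{(j)},c_j$ of $\mathfrak A$ is dual to the elements of $\mathfrak B$ acting as $y^\alpha_j,D_j$. Denote by $x^{j\to i}$ the action of $x^{(j)}$ on $\tilde V_i$. It preserves $V\otimes O_n$, where
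$$x^{i\to i}=\hat x,\qquad x^{j\to i}=x(z_{ij})\quad(j\ne i).\tag{1.11}$$
For a set $I$ of indices, put $x^{j\to I}=\sum_{i\in I}x^{j\to i}$.

## 2. The quantization of admissible VOAs

### 2.1. The universal twist

Let $\mathfrak A$ be any Lie bialgebra over $F$, with basis $e_a$ and dual functionals $e^a$. On a tensor product of two dimodules, put $\mathsf r=\sum e_a\otimes e^a$ and $\mathsf t=\mathsf r+\mathsf r^{21}$. Fix a Drinfeld associator $\Phi$ over $\mathbb Q$ [D2]. It is the exponential of a Lie series without linear terms. Dimodules form a braided category over $F[[h]]$, with associativity $\Phi(h\mathsf t^{12},h\mathsf t^{23})$ and braiding $\sigma e^{h\mathsf t/2}$, where $\sigma$ is the flip.

We use the following results of [S]. The dimodule $M_0=U(\mathfrak A)$, with $\mathfrak A^*\cdot1=0$, is a coalgebra in this category under its usual coproduct. The functor of $\mathfrak A$-coinvariants is comonoidal. Consequently $M\mapsto(M_0\otimes M)_{\mathfrak A}$ is comonoidal. Its structure map $Q_{M,N}$ is induced by
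$$M_0\otimes(M\otimes N)\to(M_0\otimes M_0)\otimes(M\otimes N)\to(M_0\otimes M)\otimes(M_0\otimes N).$$
The first arrow is the coproduct. The second consists of associativity maps and one braiding, that of the second $M_0$ with $M$.

Identify $(M_0\otimes M)_{\mathfrak A}$ with $M$ by $m\mapsto1\otimes m$, and put $J_{M,N}=Q_{M,N}^{-1}\in\operatorname{End}(M\otimes N)[[h]]$.

**Proposition 2.1.** *(i) $J_{M,N}=1+\frac h2\mathsf r^{21}+O(h^2)$, and $J_{M,N}=1$ if $M$ or $N$ is the unit object.*

*(ii) If $\mathsf t$ vanishes on $M\otimes N$ and on $N\otimes P$, then $J_{M\otimes N,P}J_{M,N}=J_{M,N\otimes P}J_{N,P}$.*

*(iii) Each coefficient of $J_{M,N}$ is a linear combination, with universal rational coefficients, of operators*
$$\sum_{a_1,\dots,a_p}e_{a_1}\cdots e_{a_p}\,e^{a_{\tau(1)}}\cdots e^{a_{\tau(p)}},\qquad\tau\in S_p,$$
*in which each of the $2p$ letters acts on a prescribed factor, $M$ or $N$.*

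*(iv) Let $c\in\mathfrak A$ be central in the double, and let $\lambda\in F$. Adding $\lambda c\otimes1$ to the coaction of $N$ does not change $J_{M,N}$. The same holds for the coaction of $M$, provided that $c$ acts by zero on $N$.*

*Proof.* Modulo $h^2$ only the braiding contributes, and $e_a\otimes n=-1\otimes e_an$ in the coinvariants. This gives the expansion in (i). The rest of (i), and (ii), are the axioms of a comonoidal functor.

For (iii), note that the coaction on $e_{a_1}\cdots e_{a_m}\cdot1\in M_0$ is given by a universal formula, and so is the identification of the coinvariants. Hence each coefficient of $Q$, and of $J$, is a universal combination of compositions of brackets, cobrackets, actions, coactions and permutations.

Such compositions can be normally ordered (see [ATL]). The dimodule identity moves coactions before actions, and the cocycle identity moves cobrackets before brackets. A cobracket applied to the output of a coaction is a commutator of coactions. A bracket fed into an action is a commutator of actions. This leaves operators of the stated form.

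For (iv), the change of coaction adds to each operator $\mathsf t$ a multiple of $c$ acting on another factor, which commutes with everything involved. So the associativity maps do not change. If we modify $N$, the braiding does not change either. If we modify $M$, the braiding is multiplied by $e^{h\lambda c/2}$, with $c$ acting on the second $M_0$. On $(M_0\otimes N)_{\mathfrak A}$ this operator becomes $e^{-h\lambda c}{}^{/2}$ acting on $N$, which is $1$. $\square$

### 2.2. Cancellation of the derivation

Now take $\mathfrak A$ from Section 1.5. For disjoint $I,I'\subset\{1,\dots,n\}$, let $J_{I,I'}$ be the twist of the dimodules $\bigotimes_{i\in I}\tilde V_i$ and $\bigotimes_{i\in I'}\tilde V_i$.

By a *monomial* we mean an operator
$$\sum_{\alpha_1,\dots,\alpha_p}\ \sum_{j_1\in L_1,\dots,j_p\in L_p}(E^{m_1}x_{\alpha_1})^{j_1\to K_1}\cdots(E^{m_p}x_{\alpha_p})^{j_p\to K_p}\;y^{\alpha_{\tau(1)}}_{j_{\tau(1)}}\cdots y^{\alpha_{\tau(p)}}_{j_{\tau(p)}}.\tag{2.1}$$
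Its *type* consists of $p$, the integers $m_a\ge0$, the permutation $\tau$, and the choice of each $K_a$ and $L_a$ as either $I$ or $I'$. By (1.11), a monomial preserves $V^{\otimes n}\otimes O_n$ and depends only on the differences $z_{ij}$.

**Proposition 2.2.** *Each coefficient of $J_{I,I'}$ is a finite linear combination of monomials, whose types and coefficients do not depend on $n,I,I'$. For disjoint $I,I',I''$,*
$$J_{I\cup I',I''}J_{I,I'}=J_{I,I'\cup I''}J_{I',I''},\qquad J_{\emptyset,I}=J_{I,\emptyset}=1.\tag{2.2}$$
*Moreover, $J_{1,2}=1-\frac h2s(z_{12})+O(h^2)$.*

*Proof.* Substitute the dual bases of Section 1.5 in Proposition 2.1(iii). The element $c_j$ acts by $1$ on $\tilde V_j$ and by $0$ on the other factors, and $D_j$ acts only on $\tilde V_j$. So the sum over $j$ of the pairs $(c_j,D_j)$ contributes $D_I=\sum_{i\in I}D_i$, or $D_{I'}$, or zero.

Move these operators to the right using (1.10). We obtain
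$$J_{I,I'}=\sum_{p,q}J_{pq}D_I^pD_{I'}^q,$$
where the sum is finite in each order of $h$ and the $J_{pq}$ are universal combinations of monomials.

By Proposition 2.1(iv), $J_{I,I'}$ does not change if we add a scalar to one of the $D_i$. The $J_{pq}$ do not change either. Hence $\sum J_{pq}(D_I+\lambda)^p(D_{I'}+\mu)^q$ is independent of $\lambda,\mu$. In each order of $h$, consider the terms of highest total degree in $\lambda,\mu$. They show that $J_{pq}=0$ for $(p,q)\ne(0,0)$, so $J_{I,I'}=J_{00}$. If one of the sets is empty, the same argument applies with one variable.

By (1.8), the terms $\xi_x(z_{ij})$ contribute a skew tensor to $\mathsf r$. Thus $\mathsf t$ is the sum of the corresponding tensors for the $n$ summands of $\mathfrak D$, and it vanishes on $\tilde V_i\otimes\tilde V_j$ for $i\neq j$. Now (2.2) follows from Proposition 2.1. Finally, $\mathsf r^{21}$ acts on $V\otimes V$ as $s^{21}(z_{21})=-s(z_{12})$. $\square$

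From now on we restrict the $J_{I,I'}$ to $(V^{\otimes n}\otimes O_n)[[h]]$. We write $J_{1,2}=J(z_{12})$, so that $J_{2,1}=J^{21}(-z_{12})$.

### 2.3. Compatibility with vertex operators

**Lemma 2.3.** *On tensors whose $i$-th factor is $\Omega$, the operator $J_{I,I'}$ acts as $J_{I\setminus i,I'\setminus i}$.*

*Proof.* In (2.1), the terms with some $j_a=i$ vanish because $C\Omega=0$. In the remaining terms only pseudoderivations can act on the $i$-th factor, and they kill $\Omega$. $\square$

**Lemma 2.4.** *Put $(z_1,z_2,z_3)=(u+w,w,0)$ and expand in $k((w))((u))$. Then*
$$J(w)(Y(u)\otimes1)=(Y(u)\otimes1)J_{12,3},\qquad J^{21}(-w)(Y(u)\otimes1)=(Y(u)\otimes1)J_{3,12}.\tag{2.3}$$

*Proof.* It suffices to prove this for each type of monomial. Label the two factors on the left by $*$ and $3$, with $z_*=w$. We move $\mathsf Y=Y(u)\otimes1$ through (2.1) from right to left. Only finitely many terms contribute to each power of $u$.

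By (1.6), passing the letters $y$ replaces each pair $x_\alpha\otimes y_*^\alpha$ by $e^{-u\partial}x_\alpha\otimes y^\alpha_1+x_\alpha\otimes y_2^\alpha$. By (1.9), $e^{-u\partial}$ commutes with $E^m$. It remains to check that
$$(e^{-u\partial}x)^{*\to K}\mathsf Y=\mathsf Yx^{1\to\bar K},\qquad x^{*\to K}\mathsf Y=\mathsf Yx^{2\to\bar K},\qquad x^{3\to K}\mathsf Y=\mathsf Yx^{3\to\bar K},$$
where $\bar K=\{1,2\}$ for $K=\{*\}$, and $\bar K=\{3\}$ for $K=\{3\}$.

For $K=\{3\}$ this is immediate from (1.11). For $K=\{*\}$, the third identity says that $x$ is a pseudoderivation, and the second is (1.4). For the first, (1.5) shows that $e^{-u\partial}x$ acts as $e^{uT}\hat xe^{-uT}$. The skew-symmetry $Y(u)=e^{uT}Y(-u)\sigma$ and (1.4) then give
$$e^{uT}\hat xe^{-uT}Y(u)=e^{uT}\hat xY(-u)\sigma=Y(u)\big(\hat x\otimes1+1\otimes x(-u)\big),$$
as required. $\square$

### 2.4. The main theorem

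**Theorem 2.5.** *Every admissible quasiclassical VOA can be quantized. A quantization is given by $T_h=T$ and*
$$Y_h(z)=Y(z)J(z),\qquad\mathcal S(z)=J(z)^{-1}J^{21}(-z).$$

*Proof.* By Proposition 2.2, $\mathcal S=1+hs+O(h^2)$, and $\mathcal S$ is unitary by construction. Lemma 2.3 and (2.2) show that $J$ fixes $\Omega\otimes v$ and $v\otimes\Omega$, which gives (QA3). Apply (2.3) to $v\otimes\Omega\otimes v'$ and use Lemma 2.3. The terms linear in $u$ give
$$[T\otimes1,J]=-J',\qquad[1\otimes T,J]=J'.$$
These imply (QA2) and the shift condition for $\mathcal S$.

For an ordering $i,j,l$ of $1,2,3$, put $J_{ijl}=J_{ij,l}J_{i,j}=J_{i,jl}J_{j,l}$. Since $\mathcal S^{ij}=J_{i,j}^{-1}J_{j,i}$, we have
$$J_{ijl}\mathcal S^{ij}=J_{jil},\qquad J_{ijl}\mathcal S^{jl}=J_{ilj}.\tag{2.4}$$
Hence both sides of the Yang–Baxter equation equal $J_{123}^{-1}J_{321}$. This proves (QA0).

Next, (2.4) gives $J_{123}\mathcal S^{23}\mathcal S^{13}=J_{312}=J_{3,12}J_{1,2}$. Therefore, by Lemma 2.4,
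$$\mathcal S(w)(Y_h(u)\otimes1)=(Y(u)\otimes1)J_{12,3}^{-1}J_{3,12}J_{1,2}=(Y(u)\otimes1)J_{1,2}\,\mathcal S^{23}\mathcal S^{13}.$$
This is (QA4).

It remains to prove (QA1). Put $z_3=0$. After relabelling the factors, the second identity of (2.3) yields
$$Y_h(z_1)(1\otimes Y_h(z_2))=Y(z_1)(1\otimes Y(z_2))J_{123}.$$
So the two series in (QA1) are
$$Y(z_1)(1\otimes Y(z_2))\,b\qquad\text{and}\qquad Y(z_2)(1\otimes Y(z_1))\,\sigma^{12}b,$$
where $b=J_{213}(v\otimes w\otimes a)$ is expanded in the two respective domains.

Modulo $h^m$, the element $b$ is obtained by applying a bounded number of letters of (2.1). A letter acting on the factor $i\in\{1,2\}$ is either of the form $y^\xi$, or is $\hat x$ with $x$ produced by the coaction on that same factor. The operators $y^\xi$, taken together, map a finite-dimensional space into a finite-dimensional space. So the first two factors of $b$ lie in a finite-dimensional subspace $U\subset V$ independent of $a$.

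Poles at $z_1=z_2$ arise only from the letters $x^{1\to2}$ and $x^{2\to1}$. In these, $x$ and the vector it acts on range over finite-dimensional spaces independent of $a$. Thus, for some $N_1$ independent of $a$,
$$z_{12}^{N_1}b\in U\otimes U\otimes V\otimes k[[z_1,z_2]][z_1^{-1},z_2^{-1}]\pmod{h^m}.$$
Choose $N_2$ such that $z_{12}^{N_2}[Y(v_1,z_1),Y(v_2,z_2)]=0$ for all $v_1,v_2\in U$. Then (QA1) holds with $N=N_1+N_2$. $\square$

## 3. Affine and conformal VOAs

We say that $V$ is *of CFT type* if it has a conformal vector $\nu$, with $L_{-1}=T$, whose $L_0$-grading is $V=\bigoplus_{n\ge0}V_n$ with $V_0=k\Omega$. Such a VOA satisfies condition (a). Indeed, $T$ raises the degree, and an operator commuting with all vertex operators preserves $V_0$ and is determined by its value on $\Omega$. We take $\varepsilon$ to be the projection to $V_0$.

For $v\in V$ and $f\in k((z))$, put
$$\operatorname{In}(vf)(z)=\sum_{m\ge0}\frac{f^{(m)}(z)}{m!}v_{(m)},$$
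and extend linearly to $V\otimes k((z))$. This is a pseudoderivation [EK5, Prop. 1.9]. By the commutator formula, it is implemented by $\operatorname{Res}_wf(w)Y(v,w)$.

### 3.1. Affine VOAs

Let $\mathfrak g$ be a finite-dimensional Lie algebra with an invariant symmetric bilinear form $\kappa$, possibly degenerate. Let $V(\mathfrak g,\kappa)$ be the vacuum module over the corresponding central extension $\hat{\mathfrak g}$ of $\mathfrak g((t))$. Let $\rho\in\mathfrak g\otimes\mathfrak g((z))$ satisfy the classical Yang–Baxter equation and $\rho^{21}(-z)=-\rho(z)$. Then $s(z)=\rho(z+t_1-t_2)$, expanded in powers of $t_1,t_2$, is a classical r-matrix on $V(\mathfrak g,\kappa)$ [EK5, §1.8.1].

**Theorem 3.1.** *For all $\mathfrak g,\kappa,\rho$, the quasiclassical VOA $(V(\mathfrak g,\kappa),s)$ can be quantized. So can its quotient by any ideal.*

*Proof.* Condition (a) may fail, for instance at the critical level, so we first enlarge $\mathfrak g$. Let $\mathfrak g'=\mathfrak g\ltimes\mathfrak g^*$, and let $\kappa'$ be the sum of the pullback of $\kappa$ and the canonical pairing. The Killing form $\mathrm{Kil}$ of $\mathfrak g'$ has $\mathfrak g^*$ in its kernel, so $\kappa'+\frac12\mathrm{Kil}$ is nondegenerate. Hence the Sugawara construction [FS] makes $V'=V(\mathfrak g',\kappa')$ a VOA of CFT type. It contains $V(\mathfrak g,\kappa)$.

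The element $\rho$ defines an r-matrix on $V'$ extending $s$. Condition (b) holds because $t^m\mathfrak g[t]$ kills any given vector for large $m$. The components are sums of pseudoderivations $\operatorname{In}(af)$ with $a\in\mathfrak g$, and these are implemented by $a\otimes f(t)\in\hat{\mathfrak g}$. So Theorem 2.5 applies to $V'$.

The operators $\hat x$, $x(z)$ and $y^\xi$ preserve every $\hat{\mathfrak g}$-submodule of $V'$. By (2.1), $J$ preserves $U_1\otimes U_2$ for any two such submodules. Therefore $Y_h$ and $\mathcal S$ restrict to $V(\mathfrak g,\kappa)$ and descend to its quotients. $\square$

In particular, Theorem 3.1 covers all simple Lie algebras, all levels, and the simple affine VOAs.

### 3.2. VOAs of CFT type

**Theorem 3.2.** *Let $V$ be a finitely generated VOA of CFT type such that $v_{(0)}\ne0$ for every nonzero $v\in V_1$. Then every classical r-matrix on $V$ can be quantized.*

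*Proof.* We check (b) and (c). Fix $v\in V$. Choose a finite-dimensional $U\subset V$ such that $s(z)(a\otimes v)\in V\otimes U\otimes k((z))$ for each of the finitely many generators $a$. If $f$ vanishes on $U$, the component attached to $v$ and $f$ kills the generators, and so is zero. This proves (b).

For (c) we show that every pseudoderivation $X$ is implemented (compare the zero-mode derivations of [Q]). Put $y(z)=X(z)\nu$. The residue in $u$ of $[X(z),Y(\nu,u)]=Y(y(z+u),u)$ gives $X'=\operatorname{In}(y)$. Write $y=\tilde y'+v/z$ with $\tilde y\in V\otimes k((z))$ and $v\in V$. Then
$$(X-\operatorname{In}(\tilde y))'=\operatorname{In}(v/z).$$
Taking the residue in $z$, we find $v_{(0)}=0$.

We claim that $v\in k\Omega+TV$. We may assume that $v$ is homogeneous of weight $n$. The case $n=0$ is clear, and $v=0$ if $n=1$ by hypothesis. For $n\ge2$, skew-symmetry gives
$$0=v_{(0)}\nu=T\big((n-1)v-Tv''\big)$$
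for some $v''\in V_{n-1}$. A vector killed by $T$ has a constant vertex operator, which commutes with all the others. So $\ker T=k\Omega$ by (a), and the claim follows.

Write $v=\lambda\Omega+Tv_1$. Then $\operatorname{In}(v/z)=-\operatorname{In}(v_1/z)'$. Hence $X-\operatorname{In}(\tilde y-v_1/z)$ is constant. It is therefore a derivation, and it implements itself. $\square$

**Remark.** The hypothesis on $V_1$ holds if $V_1$ is zero or semisimple, and for the VOA of a positive definite even lattice. So the theorem applies to Virasoro VOAs, the moonshine module, lattice VOAs, and affine VOAs of semisimple Lie algebras at noncritical level. It does not apply to the Heisenberg VOA, for which we have treated only the r-matrices of Theorem 3.1.

## 4. A quasiclassical VOA without quantization

### 4.1. The example

**4.1.1.** Let $\mathfrak g$ be the split form of $\mathfrak{so}_5$, embedded in $\operatorname{End}\mathfrak g$ by the adjoint representation. Let $\Lambda=\sum e_a\otimes e^a$ be the Casimir tensor. We normalize it so that $\sum e_ae^a$ acts by $m(m+3)+n(n+1)$ on the irreducible module of highest weight $(m,n)$. The module $\mathfrak g\otimes\mathfrak g\cong\operatorname{End}\mathfrak g$ is multiplicity free, with the following summands.

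| | $S^2\mathfrak g$ | | | | $\wedge^2\mathfrak g$ | |
|---|---|---|---|---|---|---|
| highest weight | $(2,2)$ | $(2,0)$ | $(1,0)$ | $(0,0)$ | $(1,1)=\mathfrak g$ | $(2,1)$ |
| eigenvalue of $\Lambda$ | $2$ | $-1$ | $-4$ | $-6$ | $-3$ | $0$ |

Let $M=\mathfrak g\otimes k[T]$. Make $V=k\Omega\oplus M$ a commutative differential algebra with unit $\Omega$ and $M\cdot M=0$. It is a VOA with $Y(a,z)b=(e^{zT}a)b$, generated by $\mathfrak g$.

**4.1.2.** Let $\mathcal D_n=O_n[\partial_1,\dots,\partial_n]$ be the ring of differential operators. Identify $M^{\otimes n}\otimes O_n$ with $\mathfrak g^{\otimes n}\otimes\mathcal D_n$ by sending $T_1^{i_1}\cdots T_n^{i_n}\otimes f$ to $(-\partial_1)^{i_1}\cdots(-\partial_n)^{i_n}f$. Then $T_i+\partial/\partial z_i$ becomes right multiplication by $-\partial_i$.

Thus the $O_n$-linear operators satisfying the shift conditions in all factors are the left multiplications by elements of $\operatorname{End}(\mathfrak g^{\otimes n})\otimes\mathcal D_n$. In particular, such maps $M\otimes M\to M\otimes M\otimes k((z))$ form the algebra $\mathcal A$ of finite sums
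$$\sum\Gamma_{ij}(z)\partial_1^i\partial_2^j,\qquad z=z_{12},\quad\Gamma_{ij}\in\operatorname{End}(\mathfrak g\otimes\mathfrak g)((z)).$$

Let $s$ be given on $M\otimes M$ by $r=\Lambda/z\in\mathcal A$, and by zero on $\Omega\otimes V+V\otimes\Omega$. Conditions (1.1) and (1.2) hold. In (1.3), both sides vanish on $M\otimes M\otimes V$ and agree trivially on $\Omega\otimes V\otimes V$. On $M\otimes\Omega\otimes V$ they agree by the shift condition.

**Theorem 4.1.** *The quasiclassical VOA $(V,s)$ has no quantization.*

The main work is to show that terms involving derivatives cannot remove the obstruction.

### 4.2. The linearized Yang–Baxter equation

Call $\phi\in\mathcal A$ *skew* if it changes sign when both the matrix factors and the variables are interchanged. For skew $\phi$, the linearization of the classical Yang–Baxter equation at $r$ is
$$d\phi=[r^{12},\phi^{13}+\phi^{23}]+[r^{23},\phi^{21}+\phi^{31}]+[r^{31},\phi^{32}+\phi^{12}].$$
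We have $d\phi=0$ for $\phi=[A_1+A_2,r]$ with $A\in\operatorname{End}(\mathfrak g)[\partial]$. The same holds for $\phi=\theta_x:=\partial_1x_2-x_1\partial_2$ with $x\in\mathfrak g\oplus k\cdot1$.

Put $\deg z=1$ and $\deg\partial_i=-1$. An element of $\mathcal A$ is a sum of homogeneous terms whose degrees are bounded below.

**Lemma 4.2.** *Let $\phi$ be skew, and suppose that $d\phi$ has order zero as a differential operator. Then*
$$\phi=[A_1+A_2,r]+\phi_0+f(z)\partial_1-f(-z)\partial_2+\theta_x,\tag{4.1}$$
*where $A\in\operatorname{End}(\mathfrak g)[\partial]$, $\phi_0$ has order zero, $f\in k((z))$ and $x\in\mathfrak g$.*

*Proof.* We may assume that $\phi$ is homogeneous. Put $\chi=[\phi,z_1]$. Commuting $d\phi$ with $z_1$ gives
$$[\chi^{12},r^{13}+r^{23}]+[r^{12},\chi^{13}]+[\chi^{13},r^{23}]=0.\tag{4.2}$$

*Step 1.* Write $\operatorname{End}\mathfrak g=\mathfrak g\oplus N$ as a $\mathfrak g$-module, and write all derivatives on the right. Call a term *small* if it contains no $\partial_2$ and its second matrix factor lies in $\mathfrak g$. Let $\chi=\chi_0+\chi_1$, where $\chi_0$ is the small part.

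By (4.2), $[\chi_1^{12},r^{13}]+[\chi_1^{12},r^{23}]$ is small. Partial fractions in $z_3$ show that each of the two summands is small. The first has no small terms, so it vanishes. Expanding at $z_3=\infty$, we see that $\chi_1$ commutes with $y_1z_1^m$ for all $y\in\mathfrak g$ and $m\ge0$. These operators generate $\operatorname{End}(\mathfrak g)[z_1]$. Hence
$$\chi_1=\sum_{j\le l}(1\otimes B_j(z))\partial_2^j,\qquad B_0\in N((z)).$$

Similarly, $[\chi_1,y_2z_2^m]$ is small. If $l\ge1$, the coefficient of $\partial_2^l$ shows that $B_l$ is scalar. If $l\geq2$, the coefficient of $\partial_2^{l-1}$ for $m=0,1$ shows that $B_l=0$. Finally, $m=0$ gives $[B_0,\mathfrak g]\subset\mathfrak g\cap N=0$. Thus $\chi_1=f(z)+b(z)\partial_2$ with scalar $f$ and $b$.

*Step 2.* The term $f$ does not contribute to (4.2). The term $b\partial_2$ contributes $(b(z_{13})-b(z_{12}))\Lambda^{23}/z_{23}^2$. The contribution of $\chi_0$ is regular at $z_2=z_3$, by the invariance of $\Lambda$. Hence $b'=0$. But $b$ is the coefficient of $\partial_1\partial_2$ in the skew element $\phi$, so it is odd. Thus $b=0$, and $\chi_0$ satisfies (4.2).

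*Step 3.* Let $\sum K(e_a)\otimes e^a\,z^e\partial_1^n$ be the term of highest order in $\chi_0$, where $K:\mathfrak g\to\operatorname{End}\mathfrak g$ is linear and nonzero. Take the coefficient of $\partial_1^n$ in (4.2), and pair the last two factors with $y,y'\in\mathfrak g$. With $p=z_{12}$ and $q=z_{13}$, we get
$$\frac{p^e}{q}[K(y),y']+\frac{q^e}{p}[y,K(y')]+\frac{q^e-p^e}{q-p}K([y,y'])=0.$$
There are four cases.

- If $e\ge1$ or $e\le-3$, the last term contains a monomial absent from the other two. This forces $K=0$, which is excluded.
- If $e=-2$, then $K$ is $\mathfrak g$-equivariant, hence a multiple of $\operatorname{ad}$. Our term is then the leading term of a multiple of $[\partial_1^{n+1},r]$.
- If $e=-1$, then $K$ is a 1-cocycle. By Whitehead's lemma $K(y)=[B,y]$, and our term is the leading term of $[B_1\partial_1^n,r]$.
- If $e=0$, then $K$ is scalar valued, so our term is $x_2\partial_1^n$ with $0\ne x\in\mathfrak g$. If $n\ge1$, it contributes $n(x_3\Lambda^{12}p^{-2}-x_2\Lambda^{13}q^{-2})$ to the coefficient of $\partial_1^{n-1}$ in (4.2). The next term of $\chi_0$ has $e=-1$ and contributes only a multiple of $1/pq$. So $n=0$.

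For $B\in\operatorname{End}(\mathfrak g)[\partial]$, the element $[B_1,r]$ is small and satisfies (4.2). Induction on $n$ therefore gives $\chi=[B_1,r]+f(z)+x_2$ for some such $B$.

Choose $A$ with $[A,z]=B$. Subtract from $\phi$ the terms of (4.1) other than $\phi_0$. The remainder commutes with $z_1$. Being skew, it also commutes with $z_2$, so it has order zero. $\square$

**Lemma 4.3.** *If $\phi$ is skew and $d\phi=0$, then*
$$\phi=[A_1+A_2,r]+g(z)+\phi_++\theta_x,$$
*where $g$ is a scalar function with terms of degree $\le-3$, $\phi_+$ has order zero and terms of degree $\ge-1$, and $x\in\mathfrak g\oplus k\cdot1$.*

*Proof.* By Lemma 4.2, we may assume that $\phi=\phi_0+f(z)\partial_1-f(-z)\partial_2$. Take the trace of $d\phi=0$ over the second factor, and let $B$ be the normalized partial trace of $\phi_0$. Since $\mathfrak g$ consists of traceless matrices, we obtain
$$z_{13}\,[B(z_{12})_1+B(z_{32})_3,\Lambda^{13}]=(f(z_{12})-f(z_{32}))\Lambda^{13}.$$
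Multiply by $\Lambda^{13}$ and take the trace. As $\operatorname{tr}\Lambda^2\neq0$, the function $f$ is constant. So its contribution has the form $\theta_x$, and $d\phi_0=0$.

Let $\Gamma z^{-m}$, with $m\ge2$, be a homogeneous term of $\phi_0$. Expand $d(\Gamma z^{-m})=0$ at $z_3=\infty$. The coefficient of $z_3^{-1}$ shows that $\Gamma$ is $\mathfrak g$-invariant. Since $\mathfrak g\otimes\mathfrak g$ is multiplicity free, $\Gamma^{21}=\Gamma$. So if $\Gamma\ne0$, then $m$ is odd and $m\ge3$. The coefficient of $z_3^{-2}$ now gives $[\Gamma^{12},z_1\Lambda^{13}+z_2\Lambda^{23}]=0$, and hence $\Gamma$ is scalar. $\square$

### 4.3. Proof of Theorem 4.1

**4.3.1.** Suppose that a quantization exists. By [EK5, Prop. 1.6] and unitarity, $\mathcal S$ fixes $\Omega\otimes v$ and $v\otimes\Omega$. So it descends to the tensor square of $V[[h]]/k[[h]]\Omega$. Lifting a basis of $\mathfrak g$, we identify this quotient with $M[[h]]$ in such a way that $T_h=T$. We obtain a unitary solution $R\in\mathcal A[[h]]$ of the quantum Yang–Baxter equation, with
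$$\log R=hr+h^2\phi+h^3\psi+\cdots,\qquad\phi,\psi\text{ skew}.$$

The series $\log(e^ae^be^c)-\log(e^ce^be^a)$ has only terms of even degree. Its quadratic term is $[a,b]+[a,c]+[b,c]$; denote its quartic term by $Z_4$. In orders $h^3$ and $h^4$, the Yang–Baxter equation therefore reads
$$d\phi=0,\qquad d\psi+\operatorname{CYB}(\phi)+Z_4(r^{12},r^{13},r^{23})=0,\tag{4.3}$$
where $\operatorname{CYB}(\phi)=[\phi^{12},\phi^{13}]+[\phi^{12},\phi^{23}]+[\phi^{13},\phi^{23}]$.

Conjugating $R$ by $e^{-h(A_1+A_2)}$ and using Lemma 4.3, we may assume that $\phi=g+\phi_++\theta_x$. The function $g(z_{12})$ commutes with $\phi^{13}+\phi^{23}$. Hence $\operatorname{CYB}(\phi)=\operatorname{CYB}(\phi_++\theta_x)$, which has no terms of degree $-4$.

So the part $\psi_{-3}$ of $\psi$ of degree $-3$ satisfies $d\psi_{-3}+Z_4=0$. The operator $Z_4$ has order zero and is $\mathfrak g$-invariant. Apply Lemma 4.2, discard the term $[A_1+A_2,r]$, and project to the invariants. We conclude that for some $b\in k$ and some invariant $\Gamma$, the series
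$$\tilde R=\exp\big(h\Lambda z^{-1}+h^3\Gamma z^{-3}+h^3bz^{-2}(\partial_1-\partial_2)\big)$$
satisfies the Yang–Baxter equation modulo $h^5$.

**4.3.2.** Put $w=-z_3$, and let
$$X=z_1\Lambda^{13}+z_2\Lambda^{23},\qquad Z=[\Lambda^{13},\Lambda^{23}]=[\Lambda^{12},\Lambda^{13}].$$
Modulo $w^{-3}$, the logarithms of $\tilde R^{13}\tilde R^{23}$ and $\tilde R^{23}\tilde R^{13}$ are, respectively,
$$\frac hw(\Lambda^{13}+\Lambda^{23})-\frac h{w^2}\Big(X\mp\frac h2Z\Big)+\frac{h^3b}{w^2}(\partial_1+\partial_2-2\partial_3).$$
The first and last summands commute with $\tilde R^{12}$. Therefore
$$\operatorname{Ad}(\tilde R^{12})\Big(X-\frac h2Z\Big)\equiv X+\frac h2Z\pmod{h^4}.$$
Since $[\Lambda^{12},X]=zZ$, the coefficient of $h^3$ gives
$$[\Gamma^{12},\Lambda^{13}]+b(\Lambda^{13}-\Lambda^{23})=\tfrac1{12}(\operatorname{ad}\Lambda^{12})^3\Lambda^{13}.$$
For $y\in\mathfrak g$, put $y_-=y\otimes1-1\otimes y$. The last equation is equivalent to
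$$[\Gamma,y_-]+2by_-=\tfrac1{12}(\operatorname{ad}\Lambda)^3y_-\qquad(y\in\mathfrak g).\tag{4.4}$$

**4.3.3.** We finish with a tensor product graph argument, as in [M]. Label the summands of $\mathfrak g\otimes\mathfrak g$ by their eigenvalues $\lambda$. Let $P_\lambda$ be the projections, and $\Gamma_\lambda$ the eigenvalues of $\Gamma$. The operators $y_-$ map $S^2\mathfrak g$ to $\wedge^2\mathfrak g$.

On $\mathfrak g$ we have $\sum e_ae^a=6$ and $\sum e_aye^a=3y$. On $\mathfrak g\otimes\mathfrak g$ the Casimir acts by $12+2\Lambda$ and commutes with $\Lambda$. It follows that
$$\sum(e_a)_-(e^a)_-=12-2\Lambda,\qquad\sum(e_a)_-\,\Lambda\,(e^a)_-=-2\Lambda^2.$$
On $\wedge^2\mathfrak g$ we have $\Lambda=-3P_{-3}$. So on a symmetric summand with eigenvalue $\lambda$,
$$\sum(e_a)_-P_{-3}(e^a)_-=\tfrac23\lambda^2,\qquad\sum(e_a)_-P_0(e^a)_-=\tfrac23(3-\lambda)(\lambda+6).$$

Both numbers are nonzero for $\lambda=2$ and for $\lambda=-1$. For these $\lambda$, neither $P_{-3}y_-P_\lambda$ nor $P_0y_-P_\lambda$ vanishes for all $y$. So (4.4) gives
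$$\Gamma_{-3}-\Gamma_\lambda+2b=-\tfrac1{12}(\lambda+3)^3,\qquad\Gamma_0-\Gamma_\lambda+2b=-\tfrac1{12}\lambda^3.$$
Subtracting, we get $12(\Gamma_0-\Gamma_{-3})=(\lambda+3)^3-\lambda^3$. The right side is $117$ for $\lambda=2$ and $9$ for $\lambda=-1$. This contradiction proves the theorem. $\square$

## References

[AN] R. Abedin, W. Niu, *Yangian for cotangent Lie algebras and spectral R-matrices*, arXiv:2405.19906.

[ATL] A. Appel, V. Toledano Laredo, *Uniqueness of Coxeter structures on Kac–Moody algebras*, arXiv:1508.01945.

[B] R. Borcherds, *Quantum vertex algebras*, arXiv:math/9903038.

[BJK] M. Butorac, N. Jing, S. Kožić, *h-adic quantum vertex algebras associated with rational R-matrix in types B, C and D*, arXiv:1904.03771.

[D1] V. Drinfeld, *Hopf algebras and the quantum Yang–Baxter equation*, Soviet Math. Dokl. 32 (1985).

[D2] V. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991).

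[DGK] A. De Sole, M. Gardini, V. Kac, *On the structure of quantum vertex algebras*, arXiv:1906.05051.

[EK1] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, I*, Selecta Math. 2 (1996).

[EK3] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, III*, arXiv:q-alg/9610030.

[EK5] P. Etingof, D. Kazhdan, *Quantization of Lie bialgebras, V*, arXiv:math/9808121.

[FS] J. Figueroa-O'Farrill, S. Stanciu, *Nonsemisimple Sugawara constructions*, Phys. Lett. B 327 (1994).

[JKLT] N. Jing, F. Kong, H. Li, S. Tan, *Deforming vertex algebras by vertex bialgebras*, Commun. Contemp. Math. 26 (2024).

[KL] F. Kong, H. Li, *Double Yangians and quantum vertex algebras, I*, arXiv:2509.16528.

[Kon1] F. Kong, *Quantum affine vertex algebras associated to untwisted quantum affinization algebras*, arXiv:2212.04888.

[Kon2] F. Kong, *Filtration and gradation of quantum affine vertex algebras*, arXiv:2607.11750.

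[Koz] S. Kožić, *h-adic quantum vertex algebras in types B, C, D and their $\phi$-coordinated modules*, arXiv:2107.10184.

[M] N. MacKay, *Rational R-matrices in irreducible representations*, J. Phys. A 24 (1991).

[MR] A. Medina, P. Revoy, *Algèbres de Lie et produit scalaire invariant*, Ann. Sci. École Norm. Sup. 18 (1985).

[Q] F. Qi, *First cohomologies of affine, Virasoro and lattice vertex operator algebras*, arXiv:2108.06566.

[RS] N. Reshetikhin, M. Semenov-Tian-Shansky, *Central extensions of quantum current groups*, Lett. Math. Phys. 19 (1990).

[S] P. Ševera, *Quantization of Lie bialgebras revisited*, Selecta Math. 22 (2016), arXiv:1401.6164.
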